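\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\uz}{\underline{\mathbb Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\Free}{{\rm Free}}
\newcommand{\Mot}{{\rm Mot}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\res}{\mathop{\rm res}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
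\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\newtheorem{examp}[theor]{Example}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{Boundary map for Laurent series in several variables\\ and arbitrary changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a continuous endomorphism of the algebra of iterated Laurent series over a ring multiplies the iterated boundary map by its degree. This holds for algebraic $K$-groups of all degrees and for every localizing invariant. We extend the boundary map and this formula to series attached to any monomial order, and to substitutions with an arbitrary, possibly singular, matrix of valuations. The transformation rule for the higher-dimensional Contou-Carr\`ere symbol, due to Gorchinskiy and Osipov, is a special case.
\end{abstract}

\tableofcontents

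\section{Introduction}

In this paper we determine how changes of variables act on the boundary map that underlies the higher-dimensional Contou-Carr\`ere symbol.

\medskip

Let $A$ be a commutative ring and put $\LL^n(A):=A((t_1))\ldots((t_n))$. Composing $n$ boundary maps of localization sequences, one gets homomorphisms
\begin{equation}\label{eq:intrK}
\partial\,:\,K_{i+n}\big(\LL^n(A)\big)\longrightarrow K_i(A)\,,\qquad i\in\Z\,.
\end{equation}
The $n$-dimensional Contou-Carr\`ere symbol of invertible series $f_1,\ldots,f_{n+1}$ is the element $CC_n(f_1,\ldots,f_{n+1})=\det\partial\{f_1,\ldots,f_{n+1}\}$ of $A^*$. It goes back to~\cite{CC,Del} for $n=1$, to~\cite{OZ} for $n=2$, and to~\cite{BGW,GO1} in general; see the survey~\cite{GO4}.

Gorchinskiy and Osipov proved in~\cite[Theor.\,3.1]{GO3} that a continuous endomorphism $\phi$ of the $A$-algebra $\LL^n(A)$ satisfies
\begin{equation}\label{eq:intrCC}
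CC_n\big(\phi(f_1),\ldots,\phi(f_{n+1})\big)=CC_n(f_1,\ldots,f_{n+1})^{d(\phi)}\,.
\end{equation}
The degree $d(\phi)$ is the determinant of the matrix of valuations $\nu(\phi(t_i))$, a matrix which has to be triangular with positive diagonal. Their proof reduces to $\Q$-algebras, where the symbol has an explicit expression, so it gives no information on other elements of $K$-groups. Levashev~\cite{Lev} showed recently that invariance under continuous automorphisms characterizes the powers of $CC_n$, up to a sign.

\medskip

Our first main result, Theorem~\ref{theor:main}, strengthens~\eqref{eq:intrCC} in three respects.

To begin with, the symbol is replaced by the whole boundary map. We prove the equality
\begin{equation}\label{eq:intrmain}
\partial\circ\phi_*=d(\phi)\cdot\partial
\end{equation}
for the universal localizing invariant. In particular, it holds for the maps~\eqref{eq:intrK} for all $i$ and all rings $A$, and it holds on the level of spectra, see Corollary~\ref{cor:iter}.

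Next, $\LL^n(A)$ is replaced by any \emph{Laurent algebra}, see Definition~\ref{def:laurent}. This class contains Laurent polynomials, series supported in translates of a cone, Novikov rings, and a completion of $A[\Z^n]$ for each monomial order. In general there is no chain of divisors along which to take boundaries, so the map $\partial$ has to be constructed, see Proposition~\ref{prop:boundary}.

Finally, no condition on the matrix of valuations remains. Any invertible series may be substituted for the variables, and~\eqref{eq:intrmain} holds on the whole algebra on which the substitution is defined, even when the matrix is singular, see Example~\ref{ex:subst}. The source and the target may also have different numbers of variables.

For automorphisms of $\LL^n(A)$, the one remaining hypothesis is necessary: an automorphism preserves the universal boundary map if and only if it is continuous, see Proposition~\ref{prop:converse}.

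\medskip

Our second main result concerns Malcev--Neumann series, that is, series with an arbitrary well-ordered support. For the lexicographical order these are just iterated Laurent series, but for an irrational order they form a larger ring than our completion. We extend the Contou-Carr\`ere symbol and formula~\eqref{eq:intrCC} to this ring when the nilradical of $A$ is nilpotent, see Theorem~\ref{theor:MN}. We do not know whether the boundary map itself extends to it.

\medskip

Let us indicate the sources of the ideas. The additive prototype of~\eqref{eq:intrmain} is Jacobi's residue formula. It was proved for Malcev--Neumann series over a field by Xin~\cite{Xin} and for iterated Laurent series over a ring in~\cite{GO2}. For the maps~\eqref{eq:intrK} over a field, formula~\eqref{eq:intrmain} follows from the classical behaviour of boundary maps in extensions of discretely valued fields.

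Our construction of $\partial$ is a one-sided variant of the delooping of Pedersen and Weibel~\cite{PW}; for one-sided localization, cf.~\cite{Sch}. The principle that a change of coordinates becomes inner in a larger algebra of operators is due to Tate~\cite{Tate} and Beilinson~\cite{Bei}. Braunling, Groechenig, and Wolfson~\cite{BGW} expressed the map~\eqref{eq:intrK} through $n$-Tate objects, and our treatment of automorphisms is close in spirit to their work. The passage from automorphisms to arbitrary homomorphisms has two steps. One is a multilinearity argument modelled on~\cite[\S\,4]{GO3}. The other consists in multiplying the series $\phi(t_i)$ by new variables $s_i$, and recovering the value at $s_i=1$ from the reciprocity law on $\PP^1$.

\section{Preliminaries and notation}\label{sec:prel}

We fix a commutative ground ring $k$. Rings of coefficients are nonzero commutative unital $k$-algebras, and $A$ denotes such a ring. One may always take $k=\Z$ or $k=A$. A lattice is a free abelian group of finite rank. An order on a lattice means a total order invariant under translations.

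Let $\Gamma\ne 0$ be an ordered lattice. By H\"older's theorem, there is a nonzero non-decreasing homomorphism $\ell\colon\Gamma\to\R$, unique up to a positive factor. Put $\Gamma_1:={\rm Ker}(\ell)$. We define \emph{admissible} subsets by induction on the rank. All subsets of the zero lattice are admissible. A subset $S\subset\Gamma$ is admissible if $\ell(S)\cap(-\infty,c]$ is finite for every $c\in\R$ and $(S-\gamma)\cap\Gamma_1$ is admissible in $\Gamma_1$ for every $\gamma\in\Gamma$. By $jS$ we denote the sum of $j$ copies of $S$.

\begin{lemma}\label{lem:adm}
\hspace{0cm}
\begin{itemize}
\item[(i)] Finite sets are admissible, and so are subsets, finite unions, and sums of admissible sets. Admissible sets are well-ordered. In particular, $S\cap(\gamma-S')$ is finite for admissible $S,S'$.
\item[(ii)] If $S$ is admissible and consists of positive elements, then $\bigcup_{j\geqslant 0}jS$ is admissible, and each $\gamma\in\Gamma$ lies in $jS$ for only finitely many $j$.
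\item[(iii)] A subset of a sublattice $\Delta\subset\Gamma$ is admissible in $\Delta$ if and only if it is admissible in~$\Gamma$.
\item[(iv)] Let $\Gamma=\Lambda\oplus\Delta$ be ordered lexicographically, the components in $\Delta$ being compared first. A subset is admissible if and only if its image in $\Delta$ and all its fibres over $\Delta$ are admissible.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on the rank. For~(i), note that each fibre of $\ell$ on $S+S'$ is a finite union of sums of fibres of $\ell$ on $S$ and on $S'$.

For~(ii), put $S_1:=S\cap\Gamma_1$ and $S':=S\smallsetminus S_1$. There is $b>0$ with $\ell\geqslant b$ on $S'$. The part of $jS$ where $\ell\leqslant c$ lies in the union of the sets $iS'+(j-i)S_1$ with $i\leqslant c/b$. Now apply~(i) and the induction hypothesis for $S_1$.

In~(iii), either $\Delta\subset\Gamma_1$, or $\ell|_\Delta$ is the form attached to $\Delta$ and $\Delta_1=\Delta\cap\Gamma_1$. In~(iv), if $\Delta\ne0$, then $\ell$ is pulled back from $\Delta$ and $\Gamma_1=\Lambda\oplus\Delta_1$. In each case the claim reduces to the one for $\Gamma_1$.
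\end{proof}

\begin{defin}\label{def:laurent}
A \emph{support system} on a lattice $\Gamma$ is a collection $\Sc$ of subsets that contains the finite sets, is closed under subsets, finite unions, and sums, and whose members are all admissible for one and the same order. The corresponding \emph{Laurent algebra} $A((\Sc))$ consists of the series $\sum a_\gamma t^\gamma$, $a_\gamma\in A$, whose support belongs to $\Sc$. Its rank is the rank $n$ of $\Gamma$. We assume that a basis $e_1,\ldots,e_n$ of $\Gamma$ is chosen, and put $t_i:=t^{e_i}$.
\end{defin}

If $\Gamma$ is ordered and $\Sc$ consists of all admissible sets, we write $A((\Gamma))$. The lexicographical order on $\Z^n$ gives $\LL^n(A)$, a dense embedding $\Gamma\subset\R$ gives a Novikov ring, and the system of finite sets gives $A[\Gamma]$.

Let $\Sc_1$ and $\Sc_2$ be support systems on $\Lambda$ and $\Delta$. By Lemma~\ref{lem:adm}(iv), the ring $A((\Sc_1))((\Sc_2))$ is a Laurent algebra over $A$ with the lattice $\Lambda\oplus\Delta$. Its supports are the sets with image in $\Sc_2$ and with fibres in $\Sc_1$.

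A family of elements of $A((\Sc))$ is \emph{summable} if the union of their supports belongs to $\Sc$ and each $\gamma$ lies in only finitely many of these supports. A homomorphism of Laurent $A$-algebras is \emph{continuous} if it preserves summable families and their sums.

\medskip

The next lemma is known for $\LL^n(A)$, see~\cite[Prop.\,4.3]{GO1}.

\begin{lemma}\label{lem:units}
Let $f\in A((\Gamma))^*$. There is a decomposition of $A$ into a finite product such that over each factor $f=t^\gamma v(1+h)$, where $h$ is a nilpotent series and $v$ is the sum of an invertible constant and a series with positive support.
\end{lemma}
\begin{proof}
We use induction on the rank. Put $B:=A((\Gamma_1))$ and choose a complement to~$\Gamma_1$. Then $A((\Gamma))$ is the ring of series $\sum b_cT^c$, where $c\in\ell(\Gamma)$ and $b_c\in B$, with finitely many terms below each bound. With coefficients in a domain, such series form a domain.

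First we check that all idempotents of $A((\Gamma))$ lie in $A$. An idempotent $e$ becomes $0$ or $1$ modulo every prime ideal of $B$. Hence there is an idempotent $e'\in B$ such that all coefficients of $x:=e-e'$ are nilpotent. The terms of $x$ with $c\leqslant0$ form a nilpotent series, so the lowest exponent of $x^j$ tends to infinity. Since $x^3=x$, we get $x=0$, and by induction $e\in A$.

For $\mathfrak p\in\Spec(B)$, let $o_f(\mathfrak p)$ be the lowest exponent of $f$ modulo $\mathfrak p$. The sets $\{o_f\leqslant c\}$ are open, and $o_f=-o_{f^{-1}}$. Thus $o_f$ is locally constant. The idempotents of $B$ lie in $A$, so after decomposing $A$ and dividing $f$ by a monomial we may assume that $o_f=0$. Then $b_0$ is invertible and the finitely many $b_c$ with $c<0$ are nilpotent. The induction hypothesis for $b_0$ gives $f=t^\gamma(v+h')$ with $v$ as required and $h'$ nilpotent. Finally, $v$ is invertible by Lemma~\ref{lem:adm}(ii).
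\end{proof}

The element $\gamma$ in the lemma is the lowest exponent of $f$ modulo any prime ideal of the given factor of $A$. We obtain a homomorphism $\nu$ from $A((\Gamma))^*$ to the group of locally constant functions $\Spec(A)\to\Gamma$. Denote its kernel by $A((\Gamma))^0$. If $\nu(f)$ is constant, then it lies in the support of $f$. By $\uz(A)\subset K_0(A)$ we denote the ring of locally constant functions $\Spec(A)\to\Z$.

Let $\Bc$ be the ring of matrices $(a_{\gamma'\gamma})_{\gamma',\gamma\in\Gamma}$ over $A$ for which the set $\{\gamma'-\gamma\mid a_{\gamma'\gamma}\ne0\}$ is admissible. It acts faithfully on $A((\Gamma))$, preserving summable families and their sums. It contains the operators of multiplication by series.

\begin{prop}\label{prop:aut}
Let $u\colon\Lambda\to A((\Gamma))^0$ be a homomorphism from a lattice.
\begin{itemize}
\item[(i)] The union of the supports of all $u(\lambda)$ is admissible.
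\item[(ii)] If $\Lambda=\Gamma$, then the rule $t^\gamma\mapsto t^\gamma u(\gamma)$ defines a continuous automorphism $\alpha_u$ of the $A$-algebra $A((\Gamma))$, and $\alpha_u$ is an invertible element of $\Bc$.
\end{itemize}
\end{prop}
\begin{proof}
Write the values of $u$ on a basis as $v_i(1+h_i)$, following Lemma~\ref{lem:units}. By Lemma~\ref{lem:adm}(ii), all products of integer powers of the $v_i$ are supported in one admissible set. Only finitely many monomials $h^{\mathbf j}$ in the $h_i$ are nonzero. This proves~(i), and shows that $\alpha_u$ is an algebra endomorphism which lies in $\Bc$.

Let $\alpha_v$ be the endomorphism with $t_i\mapsto t_iv_i$. Its matrix is the sum of an invertible diagonal matrix and a matrix supported on $\gamma'-\gamma>0$. By Lemma~\ref{lem:adm}(ii), a geometric series inverts it in $\Bc$. Replacing $\alpha_u$ by $\alpha_v^{-1}\alpha_u$, we may assume that $\alpha_u(t_i)=t_i(1+h_i)$ with $h_i$ nilpotent.

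For $\mathbf j\in\N^n$, let $D_{\mathbf j}$ be the diagonal operator $t^\gamma\mapsto\prod_i\binom{\gamma_i}{j_i}\,t^\gamma$. We call $|\mathbf j|$ its order, and add orders under composition. For some $q$, we have
$$
\alpha_u=1+N\,,\qquad N=\sum_{0<|\mathbf j|\leqslant q}h^{\mathbf j}D_{\mathbf j}\,.
$$
The map $f\mapsto\sum D_{\mathbf j}(f)z^{\mathbf j}$ is a ring homomorphism to $A((\Gamma))[[z_1,\ldots,z_n]]$. Hence the operators $D_{\mathbf j}$ satisfy the Leibniz rule. They also preserve nilpotent series, because the coefficients of a nilpotent power series are nilpotent.

By the Leibniz rule, $N^M$ is a sum of operators
$$
D^{(1)}(h^{\mathbf j_1})\cdots D^{(M)}(h^{\mathbf j_M})\cdot D^{(0)}\,,\qquad 0<|\mathbf j_i|\leqslant q\,,
$$
where the $D^{(i)}$ are compositions of operators $D_{\mathbf j}$ and the sum of their orders is at most $qM$. At least $M/2$ of $D^{(1)},\ldots,D^{(M)}$ have order at most $2q$. The corresponding factors belong to a finite set of nilpotent series that does not depend on $M$. Therefore $N^M=0$ for large~$M$, and $\alpha_u$ is invertible in $\Bc$.
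\end{proof}

\begin{examp}\label{ex:subst}
Let $\varphi_1,\ldots,\varphi_n\in A((\Gamma'))^*$ be arbitrary series with constant $\nu(\varphi_i)$. Define $\Upsilon\colon\Z^n\to\Gamma'$ by $\Upsilon(e_i):=\nu(\varphi_i)$. The support of $\varphi^\gamma=\varphi_1^{\gamma_1}\cdots\varphi_n^{\gamma_n}$ contains $\Upsilon(\gamma)$. Together with Proposition~\ref{prop:aut}(i), this shows that the family $\{\varphi^\gamma\}_{\gamma\in S}$ is summable if and only if $\Upsilon(S)$ is admissible and $\Upsilon$ has finite fibres on $S$.

Such sets $S$ form a support system $\Sc_\varphi$. Indeed, by Lemma~\ref{lem:adm}(iii),(iv), they are admissible for a lexicographical order on $\Z^n\simeq{\rm Ker}(\Upsilon)\oplus{\rm Im}(\Upsilon)$. Thus the substitution $t_i\mapsto\varphi_i$ is a continuous homomorphism $A((\Sc_\varphi))\to A((\Gamma'))$. Every continuous homomorphism with these values on the $t_i$ is a restriction of it.
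\end{examp}

\begin{rmk}\label{rmk:top}
A sequence in $\LL^n(A)$ is summable if and only if it tends to zero in the natural topology, see~\cite[\S\,3.2]{GO1}. Hence homomorphisms that are continuous in the sense of~\cite{GO3} are continuous in our sense. Conversely, let $\phi$ be an endomorphism of $\LL^n(A)$ that is continuous in our sense. Applying it to the families $\{t^{j\gamma}\}_{j\in\N}$ with $\gamma>0$, we see that $\Upsilon$ is strictly increasing at each point of $\Spec(A)$. Thus $\Upsilon$ is upper-triangular with positive diagonal. By~\cite[Theor.\,4.7]{GO2}, there is then a topologically continuous endomorphism with the same values on the $t_i$, and it must equal $\phi$.
\end{rmk}

\medskip

Recall that a localizing invariant of small dg categories over $k$ inverts Morita equivalences, preserves filtered homotopy colimits, and takes exact sequences to distinguished triangles. Examples are non-connective $K$-theory and Hochschild homology. We use the following results of~\cite{Tab,CT1,CT2}. Every localizing invariant factors through a universal one, $U$, with values in a triangulated category $\Mot_k$. The functor $U$ is symmetric monoidal, and
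$$
\Hom\big(U(k)[i],U(\Dc)\big)\simeq K_i(\Dc)\,,\qquad i\in\Z\,.
$$

We apply $U$ to rings and to additive categories. Let $\Free(B)$ be the category of free $B$-modules of finite rank, and let $\Perf$ denote perfect complexes. Isomorphic functors induce the same morphism in $\Mot_k$, and direct sums of functors induce sums of morphisms. The morphism induced by a ring homomorphism or a functor is denoted by the same letter. We suppress shifts in compositions.

If $\Dc$ is linear over a ring $B$, then $U(\Dc)$ is a $U(B)$-module. Boundary morphisms of $B$-linear exact sequences are $U(B)$-linear. For $g_1,\ldots,g_r\in B^*$, the notation $\{g_1,\ldots,g_r\}$ stands both for the product in $K_r(B)$ and for the morphism $U(B)\to U(B)[-r]$ of left multiplication by it. It is multilinear and antisymmetric, and $\{g,g\}=\{-1,g\}$.

Let $\Perf_t(B[[t]])$ consist of the perfect complexes that become acyclic over $B((t))$. The localization sequence~\cite{TT} and restriction of scalars to $B$ define a morphism
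$$
\partial_t\,:\,U\big(B((t))\big)\longrightarrow U\big(\Perf_t(B[[t]])\big)[1]\longrightarrow U(B)[1]\,.
$$
The first arrow takes $\{t\}$ to $\pm[B[[t]]/(t)]$. On $K$-groups, $\partial_t$ induces the usual boundary map, as in~\cite[\S\,7.3]{GO1}, up to a sign convention. So the map~\eqref{eq:intrK} is induced by $\pm\partial_{t_1}\circ\ldots\circ\partial_{t_n}$.

\section{The boundary map for Laurent algebras}\label{sec:bound}

Let $R=A((\Sc))$ be a Laurent algebra with a lattice $\Gamma$ of rank $n$, and put $V:=\Gamma_\R=\Gamma\otimes\R$. Call a subset of $V$ \emph{small} if it lies in $S+Q$, where $S\in\Sc$ and $Q$ is bounded. A small subset of $\Gamma$ belongs to $\Sc$. Sums of small sets are small. By Lemma~\ref{lem:adm}(i), the set $T\cap(v-T')$ is bounded for all small $T,T'$ and all $v\in V$.

\begin{lemma}\label{lem:form}
Every subspace $0\ne W\subset V$ has a nonzero linear form that is bounded below on each small subset of $W$.
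\end{lemma}
\begin{proof}
We may assume that $\Sc$ consists of all admissible sets for an order. Extend $\ell$ linearly to $V$. If $\ell|_W\ne0$, take $\ell|_W$. Otherwise every small subset of $W$ lies in $S_1+Q$, with $S_1$ admissible in $\Gamma_1$ and $Q$ bounded. In this case, if $W\not\subset(\Gamma_1)_\R$, take a form that vanishes on $(\Gamma_1)_\R$ and not on $W$. If $W\subset(\Gamma_1)_\R$, use induction on the rank.
\end{proof}

Let $\Gamma=\Lambda\oplus\Delta$ and let $W\subset\Delta_\R$ be a subspace. Define an additive category $\Cc_\Lambda(W)$ as follows. An object is a set $X$ with a map $p\colon X\to W$ such that preimages of bounded sets are finite. A morphism $X\to Y$ is a matrix of series $a_{yx}=\sum_{\lambda\in\Lambda}a^\lambda_{yx}t^\lambda$ over $A$ such that the set
$$
\big\{\lambda+p(y)-p(x)\;\big|\;a^\lambda_{yx}\ne0\big\}
$$
is small. Composition is the matrix product. Each coefficient of a product is a finite sum by the above properties of small sets. Direct sums are disjoint unions.

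The main case is $\Lambda=0$, and we then write $\Cc(W)$ or $\Cc(W;A)$. The general case is needed only in Lemma~\ref{lem:compare}. We have $\Cc(0)=\Free(A)$. Multiplication by series defines a functor
$$
\rho\,:\,\Free(R)\longrightarrow\Cc(V)\,,
$$
which sends $R$ to the object $\Gamma\subset V$, and a series $\sum a_\gamma t^\gamma$ to the matrix $(a_{\gamma'-\gamma})$.

Call a nonzero linear form $\xi$ on $W$ \emph{good} if its pull-back to $\Lambda_\R\oplus W$ is bounded below on every small subset of this space.

\begin{lemma}\label{lem:cut}
A good form $\xi$ with kernel $H$ defines a $U(A)$-linear isomorphism
$$
\delta_\xi\,:\,U\big(\Cc_\Lambda(W)\big)\stackrel{\sim}\longrightarrow U\big(\Cc_\Lambda(H)\big)[1]\,.
$$
\end{lemma}
\begin{proof}
Put $\Cc:=\Cc_\Lambda(W)$. Let $\Cc_+$, $\Cc_-$, and $\Cc_0$ be the full subcategories of objects on which $\xi\circ p$ is bounded below, bounded above, and bounded, respectively. Moving the points of an object by a bounded distance gives an isomorphic object. So the inclusion $\Cc_\Lambda(H)\subset\Cc_0$ is an equivalence.

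Choose $w\in W$ with $\xi(w)=1$. Define an endofunctor $F$ of $\Cc_\pm$ by $F(X):=X\times\N$ and $p(x,j):=p(x)\pm jw$, with morphisms acting diagonally. Then $F\simeq\id\oplus F$, whence $U(\Cc_\pm)=0$.

For $c\in\R$, split an object as $X=X_{\leqslant c}\oplus X_{>c}$ according to the values of $\xi\circ p$. The cone of the inclusion $X_{>c}\to X$ lies in $\Perf(\Cc_-)$. Since $\xi$ is good, every morphism from $X$ to an object of $\Cc_-$ vanishes on $X_{>c}$ for large $c$. Therefore the cohomological functor
\begin{equation}\label{eq:colim}
\varinjlim_c\,\Hom(X_{>c},-)
\end{equation}
on $\Perf(\Cc)$ vanishes on $\Perf(\Cc_-)$. It follows that $X_{>c}\to X$ factors, for large $c$, through any given morphism to $X$ with cone in $\Perf(\Cc_-)$. Also, a morphism that factors through $\Perf(\Cc_-)$ vanishes in the colimit. Thus~\eqref{eq:colim} computes morphisms from $X$ in the quotient $\Cc/\Cc_-:=\Perf(\Cc)/\Perf(\Cc_-)$.

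For $X\in\Cc_+$, the same argument shows that~\eqref{eq:colim} computes morphisms in $\Cc_+/\Cc_0$. Besides, every $X\in\Cc$ is isomorphic to $X_{>0}$ in $\Cc/\Cc_-$. So $\Cc_+/\Cc_0\to\Cc/\Cc_-$ is a Morita equivalence. We define $\delta_\xi$ as the composition
$$
U(\Cc)\stackrel{\sim}\longrightarrow U(\Cc/\Cc_-)\stackrel{\sim}\longleftarrow U(\Cc_+/\Cc_0)\stackrel{\sim}\longrightarrow U(\Cc_0)[1]\,.\qedhere
$$
\end{proof}

By construction, $\delta_\xi$ commutes with additive functors between such categories that respect the subcategories $\Cc_\pm$ and the objects over the hyperplane. In particular, it commutes with homomorphisms $A\to A'$, and with enlargements of $\Sc$ for which $\xi$ stays good.

A \emph{good flag} $\Fc$ is a chain $V=W_n\supset\ldots\supset W_0=0$ together with good forms on the $W_i$ whose kernels are the $W_{i-1}$ (here $\Lambda=0$). Good flags exist by Lemma~\ref{lem:form}. A good flag gives an isomorphism $\delta_\Fc\colon U(\Cc(V))\to U(A)[n]$ and a morphism
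$$
\partial_\Fc:=\delta_\Fc\circ\rho\,:\,U(R)\longrightarrow U(A)[n]\,.
$$

\begin{lemma}\label{lem:compare}
\hspace{0cm}
\begin{itemize}
\item[(i)] For $R=A((t))$ and the identity form on $\R$, we have $\partial_\Fc=\partial_t$.
\item[(ii)] Let $B=A((\Sc_1))$ and $R=B((\Sc_2))$, with lattices $\Lambda$, $\Delta$ and good flags $\Fc_1$, $\Fc_2$. Then the pull-back of $\Fc_2$ to $\Lambda_\R\oplus\Delta_\R$, followed by $\Fc_1$, is a good flag $\Fc$ for $R$ over~$A$, and $\partial_\Fc=\partial_{\Fc_1}\circ\partial_{\Fc_2}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Multiplication by power series on the object $\N\subset\R$ defines a functor $\rho_+\colon\Perf(A[[t]])\to\Perf(\Cc_+)$. It sends the cone of $t$ to a one-point object, hence it sends $\Perf_t(A[[t]])$ to $\Perf(\Cc_0)$. We get a morphism of exact sequences.

The inclusion $\N\subset\Z$ commutes with power series, and its cone lies in $\Perf(\Cc_-)$. Hence the induced functor from $\Perf\big(A((t))\big)$ to $\Cc_+/\Cc_0\simeq\Cc/\Cc_-$ is given by $\rho$. Further, matrices of morphisms in $\Cc_+$ have finitely many nonzero entries in each row. So $X\mapsto A^X$ is a functor from $\Cc_+$ to $A$-modules. On $\Cc_0$ it is the equivalence with $\Free(A)$, and its composition with $\rho_+$ is restriction of scalars. Naturality of boundary morphisms now gives~(i).

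(ii) Small sets project to small subsets of $\Delta_\R$, and small subsets of $\Lambda_\R$ are small for~$\Sc_1$. Hence $\Fc$ is good. For each member $W$ of $\Fc_2$, consider the functors
$$
\Cc(W;B)\longleftarrow\Cc_\Lambda(W)\longrightarrow\Cc(\Lambda_\R\oplus W;A)\,.
$$
The left one regards the entries $a_{yx}$ as elements of $B$. The right one sends $X$ to $\Lambda\times X$ and $(a_{yx})$ to the matrix $(a_{yx}^{\lambda'-\lambda})$. Both commute with the isomorphisms $\delta_\xi$. For $W=\Delta_\R$, the functors $\rho$ for $R$ over $B$ and over $A$ both come from the functor $\Free(R)\to\Cc_\Lambda(W)$, $R\mapsto\Delta$. For $W=0$, the left functor is the identity of $\Free(B)$, and the right one is $\rho$ for $B$ over $A$. This proves~(ii).
\end{proof}

Let $\iota\colon A\to R$ be the embedding of constants.

\begin{prop}\label{prop:boundary}
The morphism $\theta:=\rho\circ\{t_1,\ldots,t_n\}\circ\iota\colon U(A)[n]\to U(\Cc(V))$ is an isomorphism. The \emph{boundary map}
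$$
\partial_R=\partial_{R/A}:=\theta^{-1}\circ\rho\,:\,U(R)\longrightarrow U(A)[n]
$$
equals $\pm\partial_\Fc$ for every good flag $\Fc$, and has the following properties.
\begin{itemize}
\item[(i)] It is $U(A)$-linear, commutes with homomorphisms $A\to A'$ and with enlargements of~$\Sc$, and satisfies $\partial_R\circ\{t_1,\ldots,t_n\}\circ\iota=\id$.
\item[(ii)] A change of basis in $\Gamma$ multiplies $\partial_R$ by the determinant of this change.
\item[(iii)] If $R$ is a Laurent algebra over a Laurent $A$-algebra $B$, then $\partial_{R/A}=\pm\partial_{B/A}\circ\partial_{R/B}$. For $R=\LL^n(A)$, we have $\partial_R=\pm\partial_{t_1}\circ\ldots\circ\partial_{t_n}$.
\item[(iv)] If $R=A((\Gamma))$ and $\alpha_u$ is as in Proposition~\ref{prop:aut}, then $\partial_R\circ\alpha_u=\partial_R$.
\end{itemize}
\end{prop}
\begin{proof}
The endomorphism $\delta_\Fc\circ\theta$ is $U(A)$-linear, so it is multiplication by the class $\partial_\Fc\{t_1,\ldots,t_n\}\in K_0(A)$. By naturality, this class is the image of the analogous integer for the Laurent polynomial ring $\Z[\Gamma]$ over $\Z$.

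For $\Z[\Gamma]$, small sets are bounded and all flags are good. Each $\delta_\Fc$ identifies $K_n(\Cc(V))$ with $\Z$, so up to sign our integer does not depend on $\Fc$. For the coordinate flag we may compute it in $\LL^n(\Z)$. There Lemma~\ref{lem:compare} gives $\partial_{t_1}\ldots\partial_{t_n}\{t_1,\ldots,t_n\}=\pm1$. Thus $\theta^{-1}=\pm\delta_\Fc$.

Now~(i) follows from the naturality of $\theta$ and $\rho$, and~(iii) follows from Lemma~\ref{lem:compare}. The map $(\gamma_1,\ldots,\gamma_n)\mapsto\partial_{\Z[\Gamma]}\{t^{\gamma_1},\ldots,t^{\gamma_n}\}\in\Z$ is multilinear and antisymmetric, and equals $1$ on the chosen basis. So it is the determinant, which gives~(ii).

Finally, $\alpha_u$ is an automorphism of the object $\Gamma$ of $\Cc(V)$ by Proposition~\ref{prop:aut}(ii), and $\rho(\alpha_u(f))=\alpha_u\,\rho(f)\,\alpha_u^{-1}$ for all $f\in R$. Hence the functors $\rho\circ\alpha_u$ and $\rho$ are isomorphic, which gives~(iv).
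\end{proof}

Note that $\partial_R$ does not depend on the choice of an order for which $\Sc$ is admissible.

\section{The change of variables formula}\label{sec:main}

In the following theorem, $\nu$ is computed with respect to any order for which the support system of $R'$ is admissible.

\begin{theor}\label{theor:main}
Let $\phi\colon R\to R'$ be a continuous homomorphism between Laurent algebras of ranks $n$ and $m$ over a ring $A$, and let $g_1,\ldots,g_r\in (R')^*$, where $r\geqslant0$. If $n+r=m$, then in $\Mot_k$ we have
\begin{equation}\label{eq:main}
\partial_{R'}\circ\{g_1,\ldots,g_r\}\circ\phi=d\cdot\partial_R\,,
\end{equation}
where
$$
d:=\det\big(\nu(g_1),\ldots,\nu(g_r),\nu(\phi(t_1)),\ldots,\nu(\phi(t_n))\big)\in\uz(A)\,.
$$
If $n+r<m$, then the left hand side of~\eqref{eq:main} is zero.
\end{theor}

By Proposition~\ref{prop:boundary}(i), we may enlarge $R'$ and pass to the factors of a finite decomposition of $A$. So we assume until the end of the proof that $R'=A((\Gamma'))$ and that all $\nu(g_j)$ and $\nu(\phi(t_i))$ are constant. Write $R=A((\Sc))$ and define $\Upsilon\colon\Gamma\to\Gamma'$ by $\Upsilon(\gamma):=\nu(\phi(t^\gamma))$. We need two lemmas.

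\begin{lemma}\label{lem:split}
Formula~\eqref{eq:main} holds if $n+r=m$ and $\Upsilon$ is injective with torsion-free cokernel.
\end{lemma}
\begin{proof}
Identify $\Gamma$ with its image in $\Gamma'$. By Proposition~\ref{prop:boundary}(ii), we may assume that the basis of $\Gamma'$ has the form $b_1,\ldots,b_r,e_1,\ldots,e_n$. Put $y_j:=t^{b_j}$. By Example~\ref{ex:subst}, the members of $\Sc$ are admissible in $\Gamma'$. So there are monomial embeddings
$$
R\subset R[y_1^{\pm1},\ldots,y_r^{\pm1}]\subset R'\,,
$$
whose composition we denote by $\mu$. Proposition~\ref{prop:boundary}(i),(iii), applied to the middle algebra, gives
\begin{equation}\label{eq:monom}
\partial_{R'}\circ\{y_1,\ldots,y_r\}\circ\mu=\partial_R
\end{equation}
up to a sign. Evaluation on $\{t_1,\ldots,t_n\}$ shows that the sign is positive.

Denote the left hand side of~\eqref{eq:main} by $\beta(g_1,\ldots,g_r)$. Let $G$ be the group of all $w\in(R')^*$ such that $\nu(w)$ is constant and lies in $\Gamma$. Take $w_1,\ldots,w_r\in G$ and put $b'_j:=\nu(y_jw_j)$. Then $b'_1,\ldots,b'_r,e_1,\ldots,e_n$ is a basis of $\Gamma'$ of determinant $1$. So~\eqref{eq:monom} also holds with the $y_j$ replaced by $y'_j:=t^{b'_j}$. By Proposition~\ref{prop:aut}, there is an automorphism $\alpha_u$ of $R'$ with
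$$
\alpha_u(y'_j)=y_jw_j\,,\qquad \alpha_u(t^{e_i})=\phi(t_i)\,.
$$
By continuity, $\alpha_u\circ\mu=\phi$. Hence Proposition~\ref{prop:boundary}(iv) yields
\begin{equation}\label{eq:const}
\beta(y_1w_1,\ldots,y_rw_r)=\partial_{R'}\circ\alpha_u\circ\{y'_1,\ldots,y'_r\}\circ\mu=\partial_R\,.
\end{equation}

For $J\subset\{1,\ldots,r\}$, let $\beta_J$ be the value of $\beta$ on the tuple that has $w_j$ in the places $j\in J$ and $y_j$ in the other places. Replace $w_j$ by $1$ for $j\notin J$ in~\eqref{eq:const} and expand. This gives $\sum_{I\subset J}\beta_I=\partial_R$ for all $J$. Thus $\beta_\varnothing=\partial_R$ and $\beta_J=0$ for $J\ne\varnothing$. This is formula~\eqref{eq:main} for these tuples.

By multilinearity, it remains to consider tuples whose entries lie in $G\cup\{y_1,\ldots,y_r\}$. If some $y_j$ occurs twice, we replace one occurrence by $-1\in G$. This changes neither side of~\eqref{eq:main}. When no $y_j$ is repeated, a permutation brings the tuple to the form treated above.
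\end{proof}

The case $n=0$ of the lemma says that in $K_0(A)$
\begin{equation}\label{eq:det}
\partial_{R'}\{g_1,\ldots,g_m\}=\det\big(\nu(g_1),\ldots,\nu(g_m)\big)\,.
\end{equation}

Put $C:=A[s_1^{\pm1},\ldots,s_n^{\pm1}]$, and let $\ev\colon C\to A$ be evaluation at $s_1=\ldots=s_n=1$. For $\eta\in\{\pm1\}^n$, put $B_\eta:=A((s_1^{\eta_1}))\ldots((s_n^{\eta_n}))$ and let $j_\eta\colon C\to B_\eta$ be the embedding.

\begin{lemma}\label{lem:recip}
For suitable signs, there is an equality of morphisms $U(C)\to U(A)$
$$
\ev=\sum_{\eta\in\{\pm1\}^n}\pm\,\partial_{B_\eta}\circ\{1-s_1,\ldots,1-s_n\}\circ j_\eta\,.
$$
\end{lemma}
\begin{proof}
Let $n=1$, and let $Z\subset\PP^1_A$ be the union of the sections $0,1,\infty$. The composition
$$
U\big(A[s^{\pm1},(1-s)^{-1}]\big)\longrightarrow U\big(\Perf_Z(\PP^1_A)\big)[1]\longrightarrow U\big(\Perf(\PP^1_A)\big)[1]\longrightarrow U(A)[1]\,,
$$
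where the last arrow is the direct image, is zero by the localization sequence. By excision~\cite[\S\,2.6]{TT}, the category $\Perf_Z(\PP^1_A)$ is the product of the categories $\Perf_z(A[[z]])$ for $z=s,\,1-s,\,s^{-1}$. On each of them the direct image is restriction of scalars. So the three morphisms $\partial_z$ add up to zero.

Restrict this relation along the morphism from $U(A[s^{\pm1}])$ given by localization followed by $\{1-s\}$. The localization sequence at $z=1-s$ is linear over $A[s^{\pm1}]$, and the boundary of $\{z\}$ is $\pm[A[[z]]/(z)]$. Hence this point contributes $\pm\ev$, which proves the case $n=1$.

In general, apply this case to the variable $s_n$ over $A[s_1^{\pm1},\ldots,s_{n-1}^{\pm1}]$, and then apply the induction hypothesis. The boundary map in $s_n^{\pm1}$ commutes with extension of coefficients and, up to sign, with $\{1-s_1,\ldots,1-s_{n-1}\}$. We conclude by Proposition~\ref{prop:boundary}(iii).
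\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor:main}]
Suppose first that $n+r=m$. Since $\phi$ is continuous, there is a homomorphism
$$
\psi\,:\,R\longrightarrow C((\Gamma'))\,,\qquad \sum a_\gamma t^\gamma\longmapsto\sum a_\gamma s^\gamma\phi(t^\gamma)\,.
$$
Applying $\ev$ to the coefficients, we get back $\phi$. Put $R_\eta:=B_\eta((\Gamma'))$. By Lemma~\ref{lem:adm}(iv), this is the algebra $A((\Z^n\oplus\Gamma'))$ for a lexicographical order. Let $\psi_\eta\colon R\to R_\eta$ be induced by~$\psi$. We have
\begin{equation}\label{eq:graph}
\nu\big(\psi_\eta(t^\gamma)\big)=\big(\gamma,\Upsilon(\gamma)\big)\in\Z^n\oplus\Gamma'\,.
\end{equation}
For $S\in\Sc$, the image of $S$ under~\eqref{eq:graph} has admissible projection to $\Gamma'$ and finite fibres. So $\psi_\eta$ is continuous by Example~\ref{ex:subst}.

Write $g$ and $1-s$ for the tuples $(g_j)$ and $(1-s_i)$. Proposition~\ref{prop:boundary}(i),(iii) and Lemma~\ref{lem:recip} give
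\begin{align*}
\partial_{R'}\circ\{g\}\circ\phi
&=\ev\circ\partial_{C((\Gamma'))/C}\circ\{g\}\circ\psi\\
&=\sum_\eta\pm\,\partial_{B_\eta/A}\circ\{1-s\}\circ\partial_{R_\eta/B_\eta}\circ\{g\}\circ\psi_\eta\\
&=\sum_\eta\pm\,\partial_{R_\eta/A}\circ\{1-s,\,g\}\circ\psi_\eta\,.
\end{align*}
The algebra $R_\eta$ has rank $n+m$, and the tuple $(1-s,g)$ has length $m$. Whatever $\Upsilon$ is, the map~\eqref{eq:graph} is injective with torsion-free cokernel. So Lemma~\ref{lem:split} applies to each summand, and
$$
\partial_{R'}\circ\{g\}\circ\phi=c\cdot\partial_R
$$
for an integer $c$. Evaluating on $\{t_1,\ldots,t_n\}$ and using~\eqref{eq:det}, we find that $c=d$.

Now let $n+r<m$. Adjoin to $R$ the Laurent polynomial variables $z_1,\ldots,z_{m-n-r}$, and extend $\phi$ by $z_i\mapsto1$. The extension is continuous, and the case already proved applies to it with $d=0$. Since $\phi$ factors through this extension, the theorem follows.
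\end{proof}

\begin{corol}\label{cor:iter}
Let $\phi$ be a continuous endomorphism of the $A$-algebra $\LL^n(A)$, and let $E$ be a localizing invariant. Then the iterated boundary map $\partial\colon E(\LL^n(A))\to E(A)[n]$ satisfies $\partial\circ E(\phi)=d(\phi)\cdot\partial$. In particular, for all $i\in\Z$ and $x\in K_{i+n}(\LL^n(A))$, we have in $K_i(A)$
$$
\partial(\phi_*x)=d(\phi)\cdot\partial(x)\,.
$$
\end{corol}
\begin{proof}
Combine Theorem~\ref{theor:main} for $r=0$ with Remark~\ref{rmk:top} and Proposition~\ref{prop:boundary}(iii).
\end{proof}

For a Laurent algebra $R$ of rank $n$ and $f_1,\ldots,f_{n+1}\in R^*$, put
$$
CC_R(f_1,\ldots,f_{n+1}):=\det\partial_R\{f_1,\ldots,f_{n+1}\}\in A^*\,.
$$
This map is multilinear, antisymmetric, and functorial in $A$. For $R=\LL^n(A)$ it equals $CC_n^{\pm1}$, with a sign that depends only on $n$. Theorem~\ref{theor:main} immediately implies the following statement, which contains~\cite[Theor.\,3.1, Rem.\,3.3]{GO3}.

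\begin{corol}\label{cor:CC}
In the notation of Theorem~\ref{theor:main}, let $n+r=m$. Then for all $f_1,\ldots,f_{n+1}\in R^*$, we have
\begin{equation}\label{eq:CC}
CC_{R'}\big(g_1,\ldots,g_r,\phi(f_1),\ldots,\phi(f_{n+1})\big)=CC_R(f_1,\ldots,f_{n+1})^d\,.
\end{equation}
\end{corol}

\begin{examp}
Let $\Gamma=\Z[\sqrt2]\subset\R$. Take a positive $\lambda\in\Z[\sqrt2]$ and a homomorphism $u\colon\Gamma\to A((\Gamma))^0$. The endomorphism $t^\gamma\mapsto t^{\lambda\gamma}u(\gamma)$ of the Novikov ring $A((\Gamma))$ multiplies the boundary map by the norm of $\lambda$. For $\lambda=1+\sqrt2$, it is a continuous automorphism that changes the sign of the boundary map. This never happens for $\LL^n(A)$.
\end{examp}

\begin{rmk}
The range $n+r\leqslant m$ in Theorem~\ref{theor:main} cannot be enlarged. For $n=0$ and $r=m+1$, the left hand side of~\eqref{eq:main} determines $CC_{R'}(g_1,\ldots,g_{m+1})$. This is not a function of the valuations, since $CC_{R'}(a,t_1,\ldots,t_m)=a^{\pm1}$ for $a\in A^*$.
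\end{rmk}

\medskip

We turn to the hypothesis of continuity. In~\cite[Ex.\,3.5]{GO3}, a construction of Yekutieli is used to exhibit a non-continuous automorphism that changes the symbol over the dual numbers $A[\varepsilon]$, $\varepsilon^2=0$. In fact, every non-continuous automorphism does so.

\begin{prop}\label{prop:converse}
For an automorphism $\phi$ of the $A$-algebra $R=\LL^n(A)$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is continuous;
\item[(ii)] $\partial_R\circ\phi=\partial_R$ in $\Mot_A$;
\item[(iii)] the induced automorphism of $R[\varepsilon]=\LL^n(A[\varepsilon])$ preserves $CC_n$.
\end{itemize}
\end{prop}
\begin{proof}
A continuous automorphism has $d(\phi)=1$ by~\cite[Theor.\,6.8]{GO2}, so~(i) implies~(ii). By Proposition~\ref{prop:boundary}(i), the tensor product of $\partial_R$ with $U(A[\varepsilon])$ is $\partial_{R[\varepsilon]}$. Hence~(ii) implies~(iii).

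Denote the constant term of $f$ by $\langle f\rangle$. We claim that a family $\{h_i\}$ in $R$ is summable if and only if, for each $f\in R$, almost all $\langle h_if\rangle$ vanish. Necessity is clear. Conversely, taking monomials for $f$, we see that each exponent lies in only finitely many supports. For the lexicographical order, admissible sets are the same as well-ordered sets. Suppose that the union of the supports contains a sequence $\gamma_1>\gamma_2>\ldots$, with $\gamma_j$ in the support of~$h_{i_j}$. Each support contains only finitely many $\gamma_j$. Passing to a subsequence, we may therefore assume that $\gamma_j$ lies in the support of $h_{i_l}$ only for $l=j$. Then $f=\sum_jt^{-\gamma_j}$ belongs to $R$, and all $\langle h_{i_j}f\rangle$ are nonzero. This contradiction proves the claim.

Now assume~(iii). By~\cite[Prop.\,8.19]{GO1}, for $f\in R$ and $g_i\in R^*$ one has
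$$
CC_n(1+f\varepsilon,g_1,\ldots,g_n)=1+\res\Big(f\,\frac{dg_1}{g_1}\wedge\ldots\wedge\frac{dg_n}{g_n}\Big)\varepsilon\,.
$$
Hence $\langle f\rangle=\langle\phi(f)J\rangle$ for all $f$, where $J:=\det\Big(\frac{t_j}{\phi(t_i)}\frac{\partial\phi(t_i)}{\partial t_j}\Big)$. Consequently,
$$
\langle\phi^{-1}(h)f\rangle=\langle h\,\phi(f)J\rangle\qquad\mbox{for all }f,h\in R\,.
$$
By the claim, $\phi^{-1}$ preserves summable families. Taking monomials for $f$, we see that it preserves their sums. So $\phi^{-1}$ is continuous. Condition~(iii) also holds for $\phi^{-1}$, hence $\phi$ is continuous as well.
\end{proof}

\section{The Contou-Carr\`ere symbol for Malcev--Neumann series}

Let $\Gamma$ be an ordered lattice of rank $n$. Let $\Hc(\Gamma)\supset A((\Gamma))$ be the ring of all series over $A$ with well-ordered support. By Neumann's lemma, Lemma~\ref{lem:adm}(i),(ii) holds with well-ordered sets in place of admissible ones, see, e.g.,~\cite[\S\,2]{Xin}. Summable families and continuous homomorphisms are defined for $\Hc(\Gamma)$ as before.

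In this section we assume that the nilradical $I$ of $A$ satisfies $I^q=0$ for some $q$. This holds, for example, when $A$ is Noetherian. For $f\in\Hc(\Gamma)^*$, the lowest exponent $\nu(f)$ of $f$ modulo a prime ideal is a locally constant function on $\Spec(A)$, by the semicontinuity argument from Lemma~\ref{lem:units}. Decomposing $A$, we assume that the valuations of the series under consideration are constant. Then the coefficient of $f$ at $\nu(f)$ is invertible, and all lower coefficients lie in $I$.

We say that a sequence $f^{(j)}\in A((\Gamma))^*$ \emph{approximates} $f$ if $\nu(f^{(j)})=\nu(f)$, all $f^{(j)}$ are supported in one well-ordered set, and each coefficient of $f^{(j)}$ is eventually equal to that of~$f$. Finite partial sums of $f$ give such a sequence. The product of approximating sequences approximates the product.

\begin{theor}\label{theor:MN}
Let $f_i^{(j)}$ approximate $f_i\in\Hc(\Gamma)^*$, $1\leqslant i\leqslant n+1$. Then the sequence $CC_{A((\Gamma))}\big(f_1^{(j)},\ldots,f_{n+1}^{(j)}\big)$ stabilizes, and its limit depends only on the $f_i$. The resulting multilinear antisymmetric symbol satisfies formula~\eqref{eq:CC} for every continuous $A$-algebra homomorphism $\phi\colon\Hc(\Gamma)\to\Hc(\Gamma')$ and all $g_1,\ldots,g_r\in\Hc(\Gamma')^*$, where $n+r$ is the rank of $\Gamma'$.
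\end{theor}
\begin{proof}
Two approximating sequences can be interleaved, so independence will follow from stabilization. By multilinearity, we may assume that each entry is either a monomial $at^\gamma$ independent of $j$, or has the form $1+\sum_{\sigma\in S}x^{(j)}_{i,\sigma}t^\sigma$. Here $S$ is well-ordered, $0\notin S$, and $x^{(j)}_{i,\sigma}\in I$ for $\sigma<0$. We may also assume that some entry is of the second kind.

Let $P$ be the quotient of the polynomial ring $A[x_{i,\sigma}]$ by the $q$-th power of the ideal generated by the variables with $\sigma<0$. Grade $P$ by $\deg x_{i,\sigma}=\sigma$. For an admissible set $T\subset S$, let $c_T\in P^*$ be the symbol in which the entries of the second kind are replaced by $1+\sum_{\sigma\in T}x_{i,\sigma}t^\sigma$.

By Proposition~\ref{prop:boundary}(iv), the automorphism $t^\gamma\mapsto s^\gamma t^\gamma$ over the ring $P[s_1^{\pm1},\ldots,s_n^{\pm1}]$ preserves $c_T$. On the entries of the second kind, it has the same effect as the substitution $x_{i,\sigma}\mapsto s^\sigma x_{i,\sigma}$. It multiplies the monomial entries by constants. These constants do not affect the symbol: by linearity and~\eqref{eq:det}, a symbol with a constant entry equals $1$ as soon as another entry has valuation zero. Hence $c_T$ is homogeneous of degree zero.

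By Neumann's lemma, $P$ has only finitely many nonzero monomials of degree zero. Let $F\subset S$ be the finite set of degrees of the variables that occur in them. For $T\supset F$, setting the other variables to zero shows that $c_T=c_F$. Thus the symbol of the $f_i^{(j)}$ depends only on the coefficients $x^{(j)}_{i,\sigma}$ with $\sigma\in F$, and therefore stabilizes.

Now let $\phi$ be continuous. As in Remark~\ref{rmk:top}, the map $\Upsilon\colon\gamma\mapsto\nu(\phi(t^\gamma))$ is strictly increasing. By Lemma~\ref{lem:adm}(iii) and Example~\ref{ex:subst}, sequences approximating the $\phi(t_i)$ define continuous homomorphisms $\phi^{(j)}\colon A((\Gamma))\to A((\Gamma'))$. Expand $t^{-\Upsilon(\gamma)}\phi^{(j)}(t^\gamma)$ by the binomial formula. Each nonzero term has fewer than $q$ factors with negative exponent. By Neumann's lemma, these series are supported in one well-ordered set for all $j$ and~$\gamma$, and for fixed $\gamma$ they approximate $t^{-\Upsilon(\gamma)}\phi(t^\gamma)$. It follows that $\phi^{(j)}(f_i^{(j)})$ approximates $\phi(f_i)$. It remains to apply Corollary~\ref{cor:CC} to $\phi^{(j)}$, the $f_i^{(j)}$, and approximations of $g_1,\ldots,g_r$, with $j$ large.
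\end{proof}

\end{document}
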